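# The homotopy type of spaces of curves with constrained curvature on the sphere and in the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy type of the space of curves on $S^2$ with geodesic curvature in any open interval and any prescribed end frames. For each lift of the final frame to $S^3$, it is the wedge of $\Omega S^3$ with an explicit list of spheres. This proves a conjecture of Saldanha and Zühlke. We also prove their conjecture for the hyperbolic plane: if the curvature interval contains $[-1,1]$, every component is contractible or homotopy equivalent to a sphere.

## 1. Introduction

Dubins [D] asked for the connected components of the space of plane curves with bounded curvature and fixed end frames. Ayala and Rubinstein [AR] and Saldanha and Zühlke [SZ2] answered this question. The full problem is to find the homotopy type of such spaces in the three geometries of constant curvature. The best previous results are as follows.

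* **Plane.** Every component is contractible or homotopy equivalent to an explicitly given sphere [SZ3].
* **Sphere.** Smale [Sm] treated unconstrained curves. For the interval $(0,\infty)$, Little [L] found the components of the space of closed curves, and Saldanha [S] found the homotopy type for all end frames. For a general interval, Saldanha and Zühlke [SZ1] found the components of the space of closed curves. They showed that all but two are contractible once the initial frame is fixed. They conjectured that the other two have the form $\Omega S^3\vee S^{n_1}\vee S^{n_2}\vee\cdots$; see also [Z, §1.1]. Zhou [Z] constructed an extra homology class for certain end frames.
* **Hyperbolic plane.** Intervals contained in or disjoint from $[-1,1]$ are treated in [SZ4]. For intervals containing $[-1,1]$, it is conjectured there that the subspaces of fixed total turning are contractible, except for finitely many which may be spheres.

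### The sphere

Let $(\kappa_1,\kappa_2)\ne\mathbb R$ be an open interval, and put
$$\rho_i=\operatorname{arccot}\kappa_i\in[0,\pi],\qquad \rho=\rho_1-\rho_2,\qquad \ell=\pi-\rho .$$
The group $G=S^3$ acts on $\mathbb R^3$ by rotations. For a unit vector $V$, the subgroup $\exp(tV)$ covers rotation through $t$ about $V$, and has period $4\pi$.

Fix a finite $r\ge2$. Let $\mathcal L(z)$ be the space of regular $C^r$ curves $[0,1]\to S^2$ with curvature in $(\kappa_1,\kappa_2)$ whose lifted Frenet frame runs from $1$ to $z\in G$. These spaces are metrizable Banach manifolds, so it suffices to find their weak homotopy types. Closed curves correspond to $z=\pm1$.

**Theorem A.** Put $n_j=2\lceil j\rho/(\pi-\rho)\rceil-2$ for $j\ge1$. Then
$$\mathcal L(-1)\simeq\Omega S^3\vee\bigvee_{j\text{ odd}}S^{n_j},\qquad \mathcal L(1)\simeq\Omega S^3\vee\bigvee_{j\text{ even}}S^{n_j}.$$

For $\rho=\pi/2$ this is Saldanha's theorem. Counting the summands $S^0$ gives the $\lfloor\pi/\rho\rfloor+1$ components of [SZ1]. There are $\lfloor d\ell/\rho\rfloor$ spheres of dimension less than $2d$, so the homotopy type of the space of closed curves determines $\rho$.

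To treat all end frames, put
$$X=(\cos\rho_2,0,\sin\rho_2),\qquad Y=(\cos\rho_1,0,\sin\rho_1).$$
These are the centres of the two circles of extreme curvature at the initial frame. Let $\sigma$ be the open arc from $X$ to $Y$, of length $\rho$. Let $\iota$ be the closed arc from $X$ to $-Y$, of length $\ell$. Call $z$ *generic* if any three of $X,Y,zX,zY$ are linearly independent.

A *transversal* is a triple $(\xi,c_0,c_1)$. Here $\xi$ is a unit vector with $\langle\xi,\cdot\rangle\ge0$ on $X,Y,zX,zY$, while $c_0\in\iota\cap\xi^\perp$ and $c_1\in z\iota\cap\xi^\perp$. For generic $z$, the set $T(z)$ of transversals is empty or a disc: it is a convex polygon of poles $\xi$, with some vertices blown up.

If $T(z)\neq\emptyset$, a *branch* is a continuous function $\lambda:T(z)\to\mathbb R$ equal modulo $2\pi$ to the angle from $c_0$ to $c_1$ about $\xi$. Move a frame $g$ from $1$ to $\pm z$, keeping $gX,gY$ in the hemisphere of $\xi$, so that a point of $g\iota\cap\xi^\perp$ turns from $c_0$ through the angle $\lambda$. The branch *belongs to* the endpoint, $z$ or $-z$, so obtained. Consecutive branches belong to opposite signs.

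A *corner* is a transversal for which $c_0,c_1$ are endpoints of their arcs. Write $e_0=\pm c_0\in\{X,Y\}$ and $e_1=\pm c_1\in\{zX,zY\}$. The corner is *even* if $e_1=ze_0$, and *odd* otherwise. There are two or four corners. Given a branch, define at each corner
$$m=\max\{k\in\mathbb Z:\ k\ell<\lambda,\ k\text{ has the parity of the corner}\},\qquad \mu=m-\lceil\lambda/\pi\rceil .$$
The branch has *degree $n$* if its list of numbers $\mu$ is
$$\{n,n,n-1,n-1\},\qquad\text{or}\qquad\{n,n-1\}\text{ with $n$ even}.$$
Otherwise it is *null*.

**Theorem B.** If $z$ is generic, then
$$\mathcal L(z)\simeq\Omega S^3\vee\bigvee_\lambda S^{\deg\lambda},$$
where $\lambda$ runs over the branches that belong to $z$ and have nonnegative degree.

Suppose $z$ is not generic. If $\sigma$ meets $-z\sigma$, then $\mathcal L(z)\simeq\Omega S^3$. Otherwise choose $V\in\sigma$ such that $z\exp(-tV)$ is generic for small $t>0$; all but finitely many $V$ will do. The numbers $\mu$ of each branch of $z\exp(-tV)$ stabilize as $t\downarrow0$, and the same formula holds with these limiting values.

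### The hyperbolic plane

Suppose $[-1,1]\subset(\kappa_1,\kappa_2)\ne\mathbb R$. Let $G$ be the universal cover of $PSL_2\mathbb R$, and define $\mathcal L(z)$ as before. The lifts $z$ of a final frame correspond to the possible total turnings.

Let $X$ and $-Y$ be the centres, in the hyperboloid $\mathbb H^2\subset\mathbb R^{2,1}$, of the circles of curvature $\kappa_2$ and $\kappa_1$ at the initial frame. Let $\iota$ be the segment joining them, and $\ell$ its length. A transversal is now an oriented geodesic with $X,zX$ weakly on its left and $-Y,-zY$ weakly on its right, together with points $c_0\in\iota$ and $c_1\in z\iota$ on it.

If transversals exist there is a single branch, the signed distance $\lambda$ from $c_0$ to $c_1$. It belongs to a single lift $z$. Define its degree as above, with $\lceil\lambda/\pi\rceil$ replaced by $1$ if $\lambda>0$ and by $0$ if $\lambda<0$.

**Theorem C.** For generic $z$, we have $\mathcal L(z)\simeq S^n$ if the branch belongs to $z$ and has degree $n\ge0$. Otherwise $\mathcal L(z)$ is contractible. For other $z$, apply this rule to a generic $z\exp(-tV)$, with $V$ a fixed positive combination of $X,Y$ and $t\downarrow0$.

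Thus at most one total turning gives a noncontractible space. Every $n$ occurs, already for two frames tangent to one geodesic. The remaining hyperbolic case, of intervals that only overlap $[-1,1]$, is not treated here.

### Method

We isolate an open set of curves which satisfies an h-principle (§3). A winding number splits its complement into separate pieces (§4). Each piece satisfies a Palais–Smale condition, so its topology changes only by cell attachments as $z$ moves (§5). Elementary geometry then shows that at most one attachment need be considered (§§6–7).

Several ideas come from earlier work. Adding loops goes back to [L], [S] and [MS], and grafting arcs to [SZ1]. The zigzags below are versions of the critical curves of [SZ3] and [Z]. For Morse theory with constrained controls see [AV], and for reduction to switching times see [ASZ].

Until §8 we work on the sphere. Constants may depend on $\rho$.

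## 2. Controls

Let $Z$ be the midpoint of $\sigma$, and let $N=X\times Y$. The Frenet equation of a curve with speed $v$ is $g'=g\omega$, where $\omega=v(\kappa,0,1)$. The curvature constraint says that $\omega=aX+bY$ with $a,b>0$.

Let $\mathcal K$ be the cone of *controls* $\omega=aX+bY$ with $a,b\ge0$ in $L^1[0,1]$. We use the norm $\|\omega\|=\int(|a|+|b|)$, and call it the *length*. Let $g_\omega$ solve $g'=g\omega$ with $g(0)=1$, and put $E(\omega)=g_\omega(1)$. The map $E$ is smooth on $L^1$. In the right trivialization and the bi-invariant metric,
$$dE_\omega(w)=\int_0^1 g_\omega(s)w(s)\,ds,\qquad \sup_s d(g_\omega,g_{\tilde\omega})\le\|\omega-\tilde\omega\| .$$
Controls of constrained $C^r$ curves form a dense convex subset $\mathcal C\subset\mathcal K$.

From now on, a *curve* is a control up to monotone reparametrization. Metrize the space $M$ of curves by the Fréchet distance between the planar paths $\int_0^s(a,b)$, plus the difference of their Euclidean lengths. The projection $\mathcal K\to M$ is Lipschitz.

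Recall that for absolutely continuous paths, uniform convergence together with convergence of the lengths of the graphs implies $W^{1,1}$ convergence. Hence the *normalized* control of a curve, with $a+b$ constant, depends continuously on the curve. For the same reason, interpolating linearly between a given parameter and the normalized one is a continuous deformation of $\mathcal K$. Cutting and concatenation, written $*$, are continuous on $M$.

Let $F(z)\subset M$ be the set of curves ending at $z$. Let $\Omega(z)\simeq\Omega S^3$ be the space of all paths in $G$ from $1$ to $z$.

For a unit vector $\xi$, put $x=\langle\xi,gX\rangle$, $y=\langle\xi,gY\rangle$ and $\nu=\langle\xi,gN\rangle$. Then
$$x'=-b\nu,\qquad y'=a\nu. \tag{1}$$
A curve is *$\epsilon$-critical* if for some unit $\xi$
$$x,y\ge-\epsilon\ \text{ everywhere},\qquad ax+by\le\epsilon(a+b)\ \text{ almost everywhere}.$$
This is a closed condition. A $0$-critical curve is a *zigzag* with *pole* $\xi$. All other curves are *regular*.

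**Lemma 1.** A nonconstant zigzag consists of $k+1$ arcs, alternately with $b=0$ and with $a=0$. They are rotations about pivots $p_0,\dots,p_k\in\xi^\perp$, through $\pi$ for the interior arcs and through at most $\pi$ for the end arcs. Each pivot is obtained from the previous one by rotation through $-\rho$ about $\xi$. The $k$ switches are simple zeros of $y-x$.

*Proof.* Parametrize so that $a+b=1$. Then $\min(x,y)=0$ and $(y-x)'=\nu$. Where $x=y=0$, the vector $\xi$ is parallel to $gN$, so $\nu\neq0$. Where $y>0$ we have $b=0$ and $x=0$, so $y$ is a sinusoid of mean zero and period $2\pi$. The case $x>0$ is symmetric.

At a switch from pivot $gX$ to pivot $gY$ we have $\nu<0$, and at the other switches $\nu>0$. This gives the direction in which the pivots advance. ∎

**Lemma 2.** On the set of controls that are not $\epsilon$-critical there is a locally finite sum
$$W(\omega,v)=\sum_j \beta_j(\omega,v)(q_j-\omega),\qquad v\in\mathbb R^3,\quad q_j\in\mathcal C,$$
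with locally Lipschitz coefficients $\beta_j\ge0$, such that $dE_\omega W=v$ and $\|W\|\le2|v|/\epsilon$.

*Proof.* Fix such an $\omega$. For every unit $\xi$, some variation $w$ of the form $1_IX$, $1_IY$ or $-1_I\omega$, with $I$ measurable, satisfies $\langle\xi,dE_\omega w\rangle<-\epsilon\|w\|$. By convex separation, the image under $dE_\omega$ of the open unit ball of the cone $\mathbb R_+(\mathcal K-\omega)$ contains the closed $\epsilon$-ball.

Choose six positive multiples of vectors $q-\omega$, with $q\in\mathcal C$, of norm less than $1$ and with images close to $\pm\epsilon$ times the basis vectors. For nearby $\omega$ these images still span a fan of eight simplicial cones. Expand $v$ in the generators of a cone containing it. Patch the resulting local fields by a locally Lipschitz partition of unity. ∎

Forward trajectories of $W$ are convex combinations of their initial point and the $q_j$. They therefore stay in $\mathcal K$, and the flow preserves $\mathcal C$ and is continuous in its topology.

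Flowing for unit time with $v=\log(zE(\omega)^{-1})$ held fixed moves the endpoint to $z$. We call this *correction*. It fixes controls that already end at $z$. It is defined whenever the ball of radius $2|v|/\epsilon$ about $\omega$ contains no $\epsilon$-critical control.

**Lemma 3.** The map from $\mathcal L(z)$ to the set $F^{\rm reg}(z)$ of regular curves in $F(z)$ is a weak equivalence.

*Proof.* By reparametrization we may work in $\mathcal K$. Take a disc of regular controls ending at $z$ whose boundary is a continuous family in $\mathcal C$. For some $\epsilon>0$, a uniform neighbourhood of the disc contains no $\epsilon$-critical control. By a partition of unity, approximate the disc by a disc in $\mathcal C$ with the same boundary. Join the two discs linearly, and apply correction. ∎

## 3. An h-principle

A path $\zeta$ in $S^2$ *crosses* if it has a subpath in the open lune
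$$\{-aX-bY+cN\in S^2:\ a,b>0\}$$
on which $\langle\zeta,N\rangle$ takes both signs. Such a path meets $-\sigma$.

A curve *crosses* if $\zeta=g^{-1}Z$ does. Its *depth* is the Fréchet distance from $\zeta$ to the set of noncrossing paths. Depth is continuous, and is positive exactly on crossing curves. Let $D(z)\subset F(z)$ be the open set of crossing curves.

Suppose $x,y\ge-\epsilon$ along a curve, with $\epsilon>0$ small. Then $\langle\xi,\cdot\rangle\ge-\epsilon/\cos(\rho/2)$ on every arc $g(s)\sigma$, and in particular at $Z$. Hence:

$(*)$ *There is a point $V_0$ on the arc from $Z$ to $\xi$, with $|V_0-Z|\le C\epsilon$, such that $g^{-1}V$ misses $-\sigma$ for every $V$ between $V_0$ and $\xi$.*

So an $\epsilon$-critical curve has depth $O(\epsilon)$, and zigzags do not cross. Also, a curve of depth at least $\delta$ ending within $c\delta^2$ of $z$ can be corrected into $D(z)$.

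**Proposition 4.**

(a) If $\sigma$ meets $-z\sigma$, then $F^{\rm reg}(z)\to F(z)\to\Omega(z)$ are weak equivalences.

(b) For every $z$, the map $D(z)\to\Omega(z)$ is a weak equivalence.

*Proof.* Since $\Omega(z)$ is simply connected, a map to it is a weak equivalence if it is bijective on free homotopy classes of maps from every finite complex $P$.

Fix $U\in\sigma$. Let $A_u$ be the arc $\exp(sU)$, $0\le s\le u$. Put $A=A_{4\pi}\in F(1)$ and $\tau\gamma=A*\gamma$. We first show:

$(\dagger)$ *Every map $P\to\Omega(z)$ is homotopic to a map into $F(z)$. If $f_0,f_1:P\to F(z)$ are homotopic in $\Omega(z)$, then $\tau^nf_0\simeq\tau^nf_1$ in $F(z)$ for large $n$.*

Since $A$ is regular, correction gives a continuous family $A(h)\in F(h)$ for $h$ near $1$, with $A(1)=A$. Given a compact family $f$ of paths, put $s_i=i/n$ with $n$ large. Let $\Sigma_nf$ be the concatenation of the curves $A(f(s_{i-1})^{-1}f(s_i))$.

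Replace the $i$-th factor by $f|_{[s_{i-1},s]}*A(f(s)^{-1}f(s_i))$, and let $s$ run from $s_{i-1}$ to $s_i$. Then slide the resulting $n$ copies of $A$ to the beginning. This gives $\Sigma_nf\simeq\tau^nf$ in $\Omega(z)$, and in $F(z)$ if $f$ lies in $F(z)$. Since $\tau\simeq\mathrm{id}$ on $\Omega(z)$, applying $\Sigma_n$ to maps and to homotopies proves $(\dagger)$.

(a) Choose $U,V\in\sigma$ with $zV=-U$. Prepending $A_u$ and appending a $V$-arc of angle $u$ preserves the endpoint $z$. For $u>0$ it makes every curve regular, so $F^{\rm reg}(z)\simeq F(z)$. Taking $u=4\pi$ shows that $\tau$ is a homotopy equivalence of $F(z)$. Now apply $(\dagger)$.

(b) Take $U=Z$. We claim that $\tau$ is injective on $[P,D(z)]$. Let $H$ be a homotopy in $D(z)$ from $\tau f_0$ to $\tau f_1$. Its curves have depth at least some $\delta>0$. Choose $\delta'\ll\delta^2$.

Cover $P\times[0,1]$ by finitely many open sets $P_i$, with distinct times $s_i$ and vectors $V_i\in\sigma$, such that $|g(s_i)V_i+Z|<\delta'$ over $P_i$. Let $w_i$ be a subordinate partition of unity. Let $I_u$ insert, at each time $s_i$, a $V_i$-arc of angle $uw_i$.

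Each insertion multiplies all later frames on the left by an element close to $\exp(-uw_iZ)$. The total error is at most $u\delta'$. Thus, for $u\le4\pi$, the path $\zeta$ changes by $O(\delta')$ in Fréchet distance, and the endpoint is within $O(\delta')$ of $\exp(-uZ)z$.

No insertion occurs on the initial loop of $\tau f_j$, since $\zeta=Z$ there. So $I_u$ also acts on $f_0$ and $f_1$. The families $A_u*I_uf_j$ and $I_{4\pi}H$ give homotopies
$$f_0\simeq A*I_{4\pi}f_0=I_{4\pi}\tau f_0\simeq I_{4\pi}\tau f_1=A*I_{4\pi}f_1\simeq f_1 .$$
All their curves have depth at least $\delta/2$ and end within $O(\delta')$ of $z$. Correction proves the claim.

The elements $\exp(tV)$, with $t\ge0$ and $V\in\sigma$, generate $G$ as a semigroup, because these subgroups are periodic. So there is a closed crossing curve $B\in D(1)$. By $(\dagger)$, after prepending loops we may assume that $B$ is homotopic in $F(1)$ to a power $A^n$.

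Prepending $B$ maps $F(z)$ into $D(z)$, and on $D(z)$ it is homotopic to $\tau^n$. Together with $(\dagger)$ and the claim, this shows that $[P,D(z)]\to[P,\Omega(z)]$ is bijective. ∎

## 4. A winding number for noncrossing curves

For a unit vector $V$, let $S_V$ be the great circle $\{g\in G:gZ=-V\}$, and put $S=S_Z$. On $G\setminus S_V$ consider the form
$$\alpha_V(g\omega)=\frac{\langle\omega,\,Z+g^{-1}V\rangle}{1+\langle Z,g^{-1}V\rangle}.$$
The quaternion $V\cdot g+g\cdot Z$ lies in a fixed real plane and vanishes exactly on $S_V$. Differentiation shows that $\alpha_V$ is twice the differential of its argument. So $\alpha_V$ is closed, with periods $4\pi\mathbb Z$.

Let $\hat G$ be the universal cover of $G\setminus S$. Its points are pairs $\hat z=(z,\theta)$, where $\theta$ is a value of $\int_1^z\alpha_Z$.

If the short arc from $Z$ to $\xi$ avoids $-Z$ and $-zZ$, continue $\theta$ along it to a value $\theta(\hat z,\xi)$ of $\int_1^z\alpha_\xi$. This function is continuous on an open set. Since $zZ\ne-Z$, it is defined whenever $\langle\xi,Z\rangle\ge0$ and $\langle\xi,zZ\rangle\ge0$.

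A noncrossing curve may still touch $S$, so defining its winding number takes some care. In this section we allow frame paths with arbitrary initial point.

Near $-Z$ use the coordinates $\varphi=\langle\zeta,Y-X\rangle$ and $\psi$, the longitude about the axis $Y-X$, chosen to have the sign of $\langle\zeta,N\rangle$. Put $\Delta_r=\{|\varphi|,|\psi|<r\}$. Take $r$ so small that $\overline{\Delta}_{3r}$ lies in the lune and contains neither endpoint of $\zeta$.

A *visit* is a maximal interval on which $\zeta\in\Delta_{3r}$. If $\zeta$ does not cross, $\psi$ does not take both signs on a visit. By (1), $\varphi'=(a+b)\langle\zeta,N\rangle$. So $\psi$ cannot vanish identically on a visit, since $\zeta$ would then be constant. Each visit therefore has a sign.

Choose a continuous $h:[0,1]\to[-r,r]$ which vanishes outside the visits, weakly has the sign of each visit, and is nonzero wherever $\zeta=-Z$. Multiply $g(s)$ on the right by the small rotation that adds $h(s)$ to $\psi$. The new path avoids $S$. Let $\Theta(g)$ be the integral of $\alpha_Z$ along it. The admissible $h$ form a convex set, so $\Theta$ is independent of $h$, and hence of $r$.

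The *label* of a noncrossing curve ending at $z\notin S$ is $(z,\Theta(g))\in\hat G$.

**Lemma 5.** Let $g,\tilde g$ be noncrossing frame paths for which the same $r$ is admissible. If $\sup d(g,\tilde g)\le\delta$ and $\delta$ is small in terms of $r$, then $|\Theta(g)-\Theta(\tilde g)|\le C_r\delta$. The constants do not depend on the lengths.

*Proof.* For $g$ take $h=\pm r\chi(\zeta)$, where $\chi$ is a bump function equal to $1$ on $\Delta_r$ and supported in $\Delta_{3r/2}$. Consider a maximal interval on which $\zeta\in\Delta_{2r}$ and on which $h$ is not identically zero. It lies in a visit of each path.

Suppose these visits have opposite signs. Then $\psi=O(\delta)$ on the interval. Moreover $\varphi$ and $\tilde\varphi$ are monotone in opposite directions, so $\varphi$ varies by $O(\delta)$. This is impossible, because $\zeta$ travels from $\partial\Delta_{2r}$ to $\Delta_{3r/2}$.

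So the same $h$ is admissible for $\tilde g$. The two modified paths are $\delta$-close and stay at distance at least $cr$ from $S$. The estimate follows because $\alpha_Z$ is closed. ∎

Define
$$F(\hat z)=D(z)\cup\{\text{noncrossing curves with label }\hat z\}.$$
By Lemma 5, as $\hat z$ runs over the lifts of $z$, these sets form an open cover of $F(z)$. Any two of them intersect in $D(z)$.

**Lemma 6.** Suppose $\|\omega_j-\tilde\omega_j\|\to0$, where the $\tilde\omega_j$ are noncrossing with labels tending to $\hat z$. Suppose $x,y\ge-\epsilon_j$ along $\omega_j$ for poles $\xi_j\to\xi$, where $\epsilon_j\to0$. Then $\int_{g_j}\alpha_{\xi_j}\to\theta(\hat z,\xi)$, and the lengths $\|\omega_j\|$ are bounded.

*Proof.* Take $V_j\to Z$ from $(*)$, and elements $h_j\to1$ with $h_jV_j=Z$. The path $h_jg_j$ does not cross and avoids $S$. By Lemma 5,
$$\int_{g_j}\alpha_{V_j}=\Theta(h_jg_j)\to\theta(\hat z,Z).$$
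By $(*)$, $g_j$ avoids $S_V$ for all $V$ between $V_j$ and $\xi_j$. Continuing in $V$ gives the first assertion. The second follows from
$$\alpha_{\xi_j}(g_j\omega_j)\ge\tfrac12(a+b)\big(\cos(\rho/2)-\epsilon_j\big).\qquad∎$$

In particular, a zigzag with pole $\xi$ and label $\hat z$ satisfies $\int\alpha_\xi=\theta(\hat z,\xi)$.

## 5. Moving the endpoint

Fix $\hat z\in\hat G$ and $V\in\sigma$. Let $\hat z_t$ lift $z_t=z\exp(tV)$ for $|t|\le t_0$, with $t_0$ small. Appending a $V$-arc defines a map $F(\hat z_t)\to F(\hat z_{t'})$ for $t\le t'$.

**Proposition 7.** The following hold for all small $\epsilon>0$.

(a) If $F(\hat z)$ contains no zigzag, these maps are weak equivalences for $-\epsilon\le t\le t'\le\epsilon$.

(b) Suppose $z$ is generic and $F(\hat z)$ contains exactly one zigzag $\gamma_0$, with $k$ switches. Then, up to weak equivalence, $F(\hat z_\epsilon)$ is obtained from $F(\hat z_{-\epsilon})$ by attaching one cell of dimension $\lfloor k\rho/\pi\rfloor$.

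*Proof.* Put $\mathcal M=\bigcup_tF(\hat z_t)$, and regard $t$ as a function on it. The sublevel set $\mathcal M^c=\{t\le c\}$ deformation retracts to $F(\hat z_c)$ by appending arcs. Let $\mathcal D^c$ be its subset of crossing curves. By Proposition 4, all inclusions $\mathcal D^c\subset\mathcal D^{c'}$ are weak equivalences. Let $\mathcal N\subset\mathcal K$ be the set of controls of noncrossing curves in $\mathcal M$.

**Step 1: compactness.** Let $\omega_j$ be $\delta_j$-critical and within $\delta_j$ of $\mathcal N$, where $\delta_j\to0$ and $E(\omega_j)\to z$. We claim that a subsequence converges in $M$ to a zigzag in $F(\hat z)$.

Pass to a subsequence whose poles converge. By Lemma 6 the lengths are bounded. So we may assume that the normalized controls converge weak\* in $L^\infty$, and the frames uniformly. The defining inequalities pass to the limit, which is therefore a zigzag.

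Its normalized control has $a\in\{0,L\}$, where $L$ is its length, while $0\le a_j\le L_j\to L$. Hence the convergence is strong in $L^1$. By Lemma 5 the label of the limit is $\hat z$.

**Step 2: reduction to switching times.** In case (b), genericity implies three facts: $k\ge1$, the end arcs of $\gamma_0$ have angle less than $\pi$, and $p_0,p_k$ span $\xi^\perp$. In particular $\langle\xi,zV\rangle>0$.

Let $\mathcal B\subset\mathcal M$ consist of the curves near $\gamma_0$ made of $k+1$ arcs of the same alternating types. We deform a neighbourhood of $\gamma_0$ in $\mathcal M$ into $\mathcal B$, fixing $\mathcal B$ and not increasing $t$.

Let $\omega_0$ be the normalized control of $\gamma_0$, and let $\phi=y-x$ along it. Divide $[0,1]$ into intervals $J_1,\dots,J_k$, each containing one switch in its interior.

For a normalized $\omega$ near $\omega_0$, define the normalized control $\omega^*$ as follows. On $J_i$ it consists of two extreme arcs, in the same order as $\omega_0$, and it has the same integral as $\omega$. Let $s_i^*$ be its switching time. Then
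$$\omega^*-\omega=w'\,(Y-X),$$
where $w$ vanishes at the ends of each $J_i$, and $|w|$ increases up to $s_i^*$ and decreases afterwards.

The function $\phi$ has a unique zero in $J_i$, and it is simple. So $w'(s)$ and $\phi(s)-\phi(s_i^*)$ have opposite signs, and $|\phi(s)-\phi(s^*_i)|\ge c|s-s_i^*|$. Therefore
$$\langle\xi,dE_{\omega_0}(\omega^*-\omega)\rangle=\int w'\phi\le-c\sum_i\int_{J_i}|w'|\,|s-s_i^*|\,ds=-c\|w\|_1. \tag{2}$$

Take smooth nonnegative bump functions $\chi_0,\chi_1$ supported in the first and last arcs. For $u\in[0,1]$ and small $\beta\in\mathbb R^2$ put
$$\omega_{u,\beta}=f_\beta\cdot\big((1-u)\omega+u\omega^*\big),\qquad f_\beta=1+\beta_0\chi_0+\beta_1\chi_1 .$$
Let $g$ be its frame path and $L$ the length of $\omega$. Integration by parts gives
$$\partial_uE=-\int w\,\big(f_\beta\, g(Y-X)\big)',\qquad \big(g(Y-X)\big)'=f_\beta L\,gN .$$
Hence, uniformly in $u$ as $(\omega,\beta)\to(\omega_0,0)$,
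$$\partial_uE=dE_{\omega_0}(\omega^*-\omega)+o(\|w\|_1)=O(\|w\|_1). \tag{3}$$

Choose coordinates $(t,\Pi)\in\mathbb R\times\mathbb R^2$ near $z$ in which $z_t$ is the $t$-axis and $\ker dt=\xi^\perp$ at $z$. At $(\omega_0,0)$, the derivatives $\partial_{\beta_0}E$ and $\partial_{\beta_1}E$ are positive multiples of $p_0$ and $p_k$. So the implicit function theorem gives $\beta=\beta(\omega,u)$ solving $\Pi(E)=0$, with $\beta(\omega,0)=0$ and $\partial_u\beta=O(\|w\|_1)$.

Since $\partial_\beta t=o(1)$, (2) and (3) give $dt/du\le0$. At $u=1$ the curve lies in $\mathcal B$. If $\omega\in\mathcal B$, then $\omega^*=\omega$ and nothing moves.

**Step 3: the index.** A curve in $\mathcal B$ is determined by its polygon of pivots, which has $k$ sides of length $\rho$. Let $d$, close to $k\rho$, be the length of the nearby geodesic joining its ends. By Lemma 1 and the first variation formula, $d$ is a function of $t$ with derivative $-\langle\xi,zV\rangle<0$ at $0$.

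The latitudes $h_1,\dots,h_{k-1}$ of the inner pivots over this geodesic are coordinates on $\mathcal B$. Indeed they determine $d$, hence $t$, hence the position of the polygon. The spherical cosine law gives
$$k\rho-d=\frac1{\sin\rho}\Big(\cos\rho\sum h_i^2-\sum h_ih_{i+1}\Big)+O(|h|^4).$$
The form in parentheses has eigenvalues $\cos\rho-\cos(j\pi/k)$ for $0<j<k$. Since $p_0\ne\pm p_k$, we have $k\rho\notin\pi\mathbb Z$. So $t|_{\mathcal B}$ has a nondegenerate critical point of index $\lfloor k\rho/\pi\rfloor$.

Combine Step 2 with the Morse lemma. We obtain a deformation $R_u$ of a neighbourhood of $\gamma_0$ into the descending disc. It fixes that disc and does not increase $t$.

**Step 4: the global deformation.** We prove (b). For (a), omit all mention of $\gamma_0$ and compare $\mathcal M^t$ with $\mathcal M^{t'}$.

Let $B_r$ be the ball about $\gamma_0$ in $\mathcal M$. Choose $r$ so that $R$ is defined on $B_{4r}$ and no curve in $B_{4r}$ crosses. This is possible because $\langle\xi,Z\rangle>0$.

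By Lemma 5 and Step 1, there is $\delta>0$ with the following property. A control within $\delta$ of $\mathcal N$ which ends at $z_t$, $|t|\le\delta$, lies in $\mathcal M$, and it is not $\delta$-critical unless it lies in $B_r$.

Take a Lipschitz cutoff $\chi$ supported where
$$\operatorname{dist}(\omega,\mathcal N)\le\delta,\qquad |t|\le\delta,\qquad \omega\notin B_r,$$
and equal to $1$ where these conditions hold with $\delta/2$ and $2r$. The field $\chi\,W(\omega,-zV)$ has norm at most $2/\delta$. So its forward flow is complete, preserves $\mathcal M$, and satisfies $\dot t=-\chi$.

Let $\epsilon\ll\min(\delta^2,r\delta)$ be so small that the part $e$ of the descending disc where $t\ge-\epsilon$ lies in $B_r$. Put $\mathcal A=\mathcal M^{-\epsilon}\cup e$.

Deform $\mathcal M^\epsilon$ by flowing normalized controls for time $2\epsilon$. Then apply $R$, with its time parameter cut off between $B_{3r}$ and $B_{4r}$. This deformation preserves $\mathcal A$, and has two further properties.

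* A curve starting farther than $\delta/8$ from $\mathcal N$ ends in $\mathcal D^\epsilon$.
* A curve starting closer than $\delta/4$ to $\mathcal N$ flows into $\mathcal M^{-\epsilon}$ or into $B_{3r}$. So it ends in $\mathcal A$.

Hence any relative disc in $(\mathcal M^\epsilon,\mathcal A)$ can be deformed and triangulated so that each simplex maps into $\mathcal A$ or into $\mathcal D^\epsilon$. Now $\mathcal A\cap\mathcal D^\epsilon=\mathcal D^{-\epsilon}$, and $\mathcal D^{-\epsilon}\subset\mathcal D^\epsilon$ is a weak equivalence. So the simplices of the second kind compress into $\mathcal A$, relative to those of the first kind. Thus $\mathcal A\subset\mathcal M^\epsilon$ is a weak equivalence. ∎

## 6. The walls

### Labels and branches

For a unit vector $\xi$ put
$$G_\xi=\{(g,c):\ \langle\xi,gX\rangle\ge0,\ \langle\xi,gY\rangle\ge0,\ c\in g\iota\cap\xi^\perp\}.$$
The circle $\exp(\mathbb R\xi)$ acts freely on $G_\xi$. The quotient map is $(g,c)\mapsto(g^{-1}\xi,g^{-1}c)$, and its image $Q$ is a square, with one semicircle for each point of $\iota$.

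Both $\int\alpha_\xi$ and the angle of $c$ about $\xi$ grow at unit rate along orbits. So along any path in $G_\xi$, the angle swept by $c$ minus $\int\alpha_\xi$ is the increment of a fixed continuous function $f$ on $Q$. For $\hat z\in\hat G$ define
$$\lambda_{\hat z}(\xi,c_0,c_1)=\theta(\hat z,\xi)+f(z^{-1}\xi,z^{-1}c_1)-f(\xi,c_0).$$
This is continuous in all variables. If $z$ is generic and $T(z)\ne\emptyset$, it identifies the lifts $\hat z$ with the branches belonging to $z$.

Let $\mathcal X\subset G$ be the set where at least two of the four determinants formed from $X,Y,zX,zY$ vanish. On $\mathcal X$, either $zN=\pm N$, or one of $zX,zY$ is one of $\pm X,\pm Y$. So $\mathcal X$ is one-dimensional. We work off $\mathcal X$ in this section.

Say that $\hat z$ is *on a wall* if $\lambda_{\hat z}=k\ell$ at some corner, for an integer $k$ of the parity of that corner. This is a closed condition.

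**Lemma 8.** If $F(\hat z)$ contains a zigzag, then $\hat z$ is on a wall. For generic $z$, zigzags in $F(\hat z)$ with $k\ge1$ switches correspond bijectively to corners of the parity of $k$ with $\lambda_{\hat z}=k\ell$.

*Proof.* Lift a zigzag to $G_\xi$. Along each arc, keep $c$ at the endpoint $\pm p_i$ of $g\iota$. At each switch, slide it to the other endpoint. By Lemma 1 this advances $c$ by $\pi-\rho=\ell$. By Lemma 6, $\lambda_{\hat z}=k\ell$ at the corner with $(e_0,e_1)=(p_0,p_k)$.

Conversely, take such a corner and follow the zigzag from $1$ with pole $\xi$. The point $g^{-1}\xi$ runs around the boundary of the lune $\{x,y\ge0\}$. Stop after $k$ switches, when it reaches $z^{-1}\xi$. The final point of $Q$ and the angle swept determine the endpoint in $G_\xi$ and $\int\alpha_\xi$. So this zigzag has label $\hat z$. ∎

### Types

There is a linear relation $aX+bY=a'zX+b'zY$, unique up to scale, and at most one coefficient vanishes. The signs divide generic $z$ into four types. Corners correspond to the sides of the convex hull of the four vectors which join one arc to the other.

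* **O.** The arc $\sigma$ meets $-z\sigma$. There are no transversals.
* **I.** The arc $\sigma$ meets $z\sigma$. There are four corners.
* **II.** One vector is a positive combination of the other three. There are two corners, and they share the other endpoint of that vector's arc.
* **III.** The arcs $\sigma$ and $z\sigma$ are opposite sides of a convex quadrilateral. The two corners are its other sides.

A *face* is a surface on which one coefficient vanishes. Each face separates type II from one of the other types. The set $S\setminus\mathcal X$ lies in type O.

We need three formulas at a corner. If $z$ moves with angular velocity $v$, the first variation of length gives
$$\dot\lambda=\langle\xi,v\rangle. \tag{4}$$
Next, $\sin\lambda=(-1)^m\det(e_0,e_1,\xi)$ and $\cos\lambda=(-1)^m\langle e_0,e_1\rangle$. Therefore
$$\mu\text{ is even}\iff\det(e_0,e_1,\xi)<0, \tag{5}$$
$$d\lambda=-(-1)^\mu\,d\big(\operatorname{dist}(e_0,e_1)\big). \tag{6}$$

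**Lemma 9.**

(a) In types I and II, two corners sharing a vector satisfy $|\lambda-\lambda'|<\ell$ and $\mu-\mu'=m-m'=\pm1$.

(b) In type III, order the corners so that $\lambda'<\lambda$. Then $\lambda-\lambda'\le2\ell$ and $\mu'$ is even. Either $m=m'$ and $\mu=\mu'-1$, or $m=m'+2$ and $\mu=\mu'+1$.

(c) Along a path avoiding the walls and type O, the degree, or the property of being null, is constant. Near a point of a II/O face that is not on a wall, the branch is null.

*Proof.* (a) On the transversals through the shared vector we have $c_0\ne\pm c_1$, so $\lambda\notin\pi\mathbb Z$. Hence $\lambda$ and $\lambda'$ lie between the same consecutive multiples of $\pi$. The triangle inequality gives $|\lambda-\lambda'|<\ell$. As $m$ and $m'$ have opposite parity, they differ by $1$.

(b) The linear relation shows that $\iota$ crosses $\pm z\iota$ at a point $c$, with the sign $+$ exactly when the corners are even. At a transversal through $c$ we have $\lambda=j\pi$, where $j$ has the parity of the corners. The values $(j\pm1)\pi$ are never taken. So on all of $T(z)$,
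$$|\lambda-j\pi|=\operatorname{dist}(c_0,\pm c_1)\le\operatorname{dist}(c_0,c)+\operatorname{dist}(c,\pm c_1).$$
Summing over the two corners gives $\lambda-\lambda'\le2\ell$.

The determinants in (5) have opposite signs on opposite sides of the quadrilateral. Hence $\lambda'<j\pi<\lambda$. Thus $\mu'=m'-j$ and $\mu=m-j-1$, and the claim follows.

(c) Off the walls, $\mu$ is locally constant at each corner, so only the faces matter. Suppose $e_0$ lies on the great circle of $z\sigma$; the case of $e_1$ is symmetric. This great circle supports two corners, whose values of $\lambda$ differ by $\ell$. Write $\lambda^+=\lambda^-+\ell$, so that $m^+=m^-+1$ and $\det(e_1^+,e_1^-,\xi)>0$. All other corners persist on both sides of the face. There are three cases.

* If $e_0\in\pm z\iota$, the face is II/III, and one of the two corners persists on each side. A multiple of $\pi$ lies between $\lambda^-$ and $\lambda^+$, so $\mu^+=\mu^-$. The list does not change.
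* If $e_0\in-z\sigma$, the face is II/O, and these are the only corners. We have $\mu^+=\mu^-+1$, and $\mu^+$ is odd by (5). The branch is null.
* If $e_0\in z\sigma$, the face is I/II, and both corners persist on the side I only. By (5) they contribute a pair $\{2j,2j-1\}$. If the list on the side II is $\{2i,2i-1\}$, then (a) forces $i=j$, and both sides have degree $2i$. If it is $\{2i,2i+1\}$, both sides are null. ∎

Thus a null list is $\{j,j+1,j+1,j+2\}$, or $\{j,j+1\}$ with $j$ even. It has a unique *top* corner, where $\mu$ is largest, and a unique *bottom* corner, where $\mu$ is smallest.

**Lemma 10.** If $\hat z$ is generic, off the walls and null, it can be joined to a point of type O by a path avoiding the walls and $\mathcal X$.

*Proof.* Freeze the integers $m$ at their initial values, and consider the excess $\lambda-m\ell$ at each corner. Initially all excesses lie in $(0,2\ell)$.

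While the type is unchanged, the inequalities in Lemma 9(a) and (b) show that the excess is smallest at the top corner and largest at the bottom corner. So a motion in which $\lambda_{\rm top}$ does not decrease and $\lambda_{\rm bottom}$ does not increase meets no wall, up to and including its arrival at a face.

In type I or III, rotate the final frame positively about the vector $e_1$ of the bottom corner. By (4) this is such a motion. Within a half-turn a determinant vanishes. After a small perturbation of the starting point, this happens on a face rather than on $\mathcal X$. Cross the face into type II. The branch is still null by Lemma 9(c).

In type II we may assume, by symmetry, that $X$ is a positive combination of $Y,zX,zY$. Hold $z\sigma$ fixed and move $\sigma$. Its position is given by $Y$ and a point $c\in z\sigma$ with $\operatorname{dist}(Y,c)>\rho$; the point $X$ lies on the segment from $Y$ to $c$. The two values of $\lambda$ depend only on $Y$.

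Keep $c$ fixed, and increase the distances from $Y$ to $zX$ and $zY$ at equal rates. The triangle exists until $Y$ reaches a point $Y^*\in-z\sigma$. Since $c$ is a positive combination of $zX$ and $zY$, its distance from $Y$ also increases, and the type remains II. The top $\mu$ is odd and the bottom $\mu$ is even. So by (6) no wall is met, even in the limit.

Just before $Y$ reaches $Y^*$, move $c$ along $z\sigma$ to $-Y^*$. This preserves $\operatorname{dist}(Y,c)>\rho$. Then slide $\sigma$ along its own great circle until $Y$ has just passed $Y^*$. The type is now O. ∎

## 7. Proof of Theorems A and B

Call $\hat z$ *trivial* if $D(z)\to F(\hat z)$ is a weak equivalence. Say that $\hat z$ *contributes $S^n$* if this inclusion extends to a weak equivalence $D(z)\vee S^n\to F(\hat z)$.

The vectors of $\sigma$ generate the Lie algebra. By Chow's theorem, any two points of a connected open set are joined within it by a chain of forward and backward $V$-arcs, with $V\in\sigma$. By Lemma 8 and Propositions 4 and 7(a), both properties are therefore constant along paths avoiding the walls and $\mathcal X$.

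Also, $F(z)$ is the homotopy pushout of the open sets $F(\hat z)$ along $D(z)$.

**Type O.** Each $F(\hat z)$ maps to $\Omega(z)\simeq D(z)$, so it retracts to $D(z)$ in the weak homotopy category. Hence each $F(\hat z)$ is a retract of $F(z)$ in that category. By Proposition 4(a), $F(\hat z)\to\Omega(z)$ is then injective on homotopy groups and on components. It is surjective by Proposition 4(b). So $\hat z$ is trivial.

**Null branches off the walls.** These are trivial by Lemma 10.

**Branches of degree $n$ off the walls.** Join $z$ to a point of type O by a chain of backward $V$-arcs. This is possible because the subgroups $\exp(tV)$ are periodic.

At a generic point, different corners have independent poles. On a face, no pole of a corner is normal to the face. So by (4), the walls meet each other and the faces in sets of dimension at most one. After a small left translation, our path avoids these sets and $\mathcal X$, and its vertices avoid the walls.

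By Lemma 9(c), the path meets a wall before it reaches type O. At the first wall, one value of $\lambda$ decreases through some $k\ell$, by (4). So one $\mu$ drops by $2$. By Lemma 9(a) and (b), it must be a largest one, and the branch becomes null. Hence the far side of the wall is trivial, and
$$n=k-\lceil k\ell/\pi\rceil=\lfloor k\rho/\pi\rfloor,\qquad k\ne0 .$$

If $n<0$, then $k<0$ and there is no zigzag on this wall. So $\hat z$ is trivial, by Proposition 7(a).

If $n\ge0$, then $k\ge1$. By Lemma 8 and Proposition 7(b), $F(\hat z)$ is obtained from the space on the trivial side by attaching one $n$-cell. The weak equivalence from that space to $\Omega S^3$ extends over the cell, so the attaching map is null-homotopic. Thus $\hat z$ contributes $S^n$.

**Arbitrary end frames.** If $\sigma$ meets $-z\sigma$, apply Lemma 3 and Proposition 4(a). Otherwise $z\notin S$. Fix a lift $\hat z$, and use the notation of §5 with $z_t$ generic for small $t<0$.

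By (4), each $\lambda$ is strictly increasing in $t$ there, and it is bounded. So $\hat z_t$ is off the walls for $t<0$ close to $0$, and the numbers $\mu$ stabilize. If $z$ is generic, their limits are their values at $\hat z$, because $m$ is defined by a strict inequality.

Put $F^{\rm reg}(\hat z)=F(\hat z)\cap F^{\rm reg}(z)$ and $\mathcal M'=\{t<0\}\cup F^{\rm reg}(\hat z)\subset\mathcal M$. Appending arcs deformation retracts $\mathcal M'$ onto $F^{\rm reg}(\hat z)$.

A compact subset of $\mathcal M'$ meets $\{t=0\}$ in a compact set of regular curves. A short flow of $W(\cdot,-zV)$, cut off near that set, pushes it into $\{t<0\}$ without ever increasing $t$. So $\mathcal M'$ is weakly equivalent to $\bigcup_{c<0}\mathcal M^c$. By Proposition 7(a),
$$F(\hat z_t)\to F^{\rm reg}(\hat z)$$
is a weak equivalence for $t<0$ close to $0$.

Finally, $\mathcal L(z)\simeq F^{\rm reg}(z)$ is the homotopy pushout of the spaces $F^{\rm reg}(\hat z)$ along $D(z)\simeq\Omega S^3$. This proves Theorem B. ∎

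**Proof of Theorem A.** Take $z=\pm1$ and $V=Z$. For small $t>0$, the point $z\exp(-tZ)$ has type I. Its branches are
$$\lambda=2\pi j-\operatorname{dist}(c_0,c_1),\qquad j\in\mathbb Z .$$
Using the transversal with $\xi=Z$, we see that the $j$-th branch belongs to $(-1)^j\exp(-tZ)$.

As $t\downarrow0$, $\lambda$ increases to $2\pi j$ at both even corners and to $2\pi j-\ell$ at both odd corners. So eventually $m=2\lceil\pi j/\ell\rceil-2$ at the even corners, and $m$ is one less at the odd corners. Also $\lceil\lambda/\pi\rceil=2j$. The degree is therefore
$$2\lceil\pi j/\ell\rceil-2-2j=2\lceil j\rho/\ell\rceil-2 .$$
It is nonnegative exactly when $j\ge1$. ∎

## 8. Proof of Theorem C

Identify the Lie algebra with $\mathbb R^{2,1}$, and each point of $\mathbb H^2$ with the unit counterclockwise rotation about it. The curvature constraint again says that $\omega=aX+bY$ with $a,b>0$. Let $\sigma$ denote the directions in this open cone, and put $N=[X,Y]$. Poles $\xi$ are now linear functionals, normalized in an auxiliary Euclidean norm.

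Formula (1) and Lemmas 2 and 3 hold with the same proofs. As in Lemma 1, a zigzag makes alternating half-turns about the ends of $g\iota$. Its centres advance in steps of $\ell$ along the geodesic $\ker\xi$, which we orient so that $\xi>0$ on its left.

Crossing curves and labels are not needed. We use $F(z)$ in place of $F(\hat z)$, and *trivial* now means weakly contractible. Four points must be checked.

**1. Compactness.** Let $\omega_j$ be $\delta_j$-critical, with $\delta_j\to0$, poles $\xi_j\to\xi$ and bounded endpoints. The functional $\xi$ vanishes at a point of $\iota$, so it is spacelike.

Each functional $\xi_j\circ g_j(s)$ has the same Lorentz norm as $\xi_j$, and has absolute value at most $\delta_j$ at some point of $\iota$. So these functionals stay in a compact set not containing $0$.

Consequently every limit of subcurves of length $2\pi$, translated to start at $1$, is a zigzag of length $2\pi$. Such a zigzag translates the frame by $2\ell$ along its geodesic. So for large $j$, every subcurve of length $2\pi$ advances by at least $\ell$ along $\ker\xi_j$. Since the endpoints are bounded, so are the lengths. This replaces Lemma 6.

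**2. Cells.** The proof of Proposition 7 now applies, with $\mathcal D^c=\emptyset$ and with $\mathcal N$ the set of all controls of $\mathcal M$. Only Step 3 changes. The centres form a polygon with $k$ sides of length $\ell$, and $t$ increases with the distance between its ends. This distance has a nondegenerate maximum at the straight polygon. So the cell has dimension $k-1$, in agreement with the definition of $\mu$.

**3. Trivial points.** Suppose $z$ has type O, so that $zV=-U$ with $U,V$ in the open cone. If the geodesics containing $\iota$ and $z\iota$ meet, then $U$ is elliptic. A full $U$-circle $A$ ends at a central element $c\in G$.

Prepending $A$ is a homotopy equivalence $F(c^nz)\to F(c^{n+1}z)$, whose inverse appends a full $V$-circle. The proof of $(\dagger)$ applies to this sequence of spaces. Since $G$ is contractible, $z$ is trivial.

If the two geodesics do not meet, rotate $z\iota$ about one of its ends until they just meet, far from both segments. No determinant vanishes on the way, so the type remains O and there are no zigzags. Thus every $z$ of type O is trivial.

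The analogue of $G_\xi$ in $PSL_2\mathbb R$ is $Q\times\mathbb R$, which is contractible. So zigzags occur only at the lift to which the branch belongs, and we define walls only there. Lemma 8 holds as before. Every other generic lift is trivial: a path from it to type O which avoids $\mathcal X$, stopped just after it first enters that type, meets no wall.

**4. Walls.** Formulas (4) and (5) and Lemma 9 hold with the same proofs. Here $\pi\mathbb Z$ is replaced by $\{0\}$, and $\det(\cdot,\cdot,\xi)$ denotes the orientation of the plane $\ker\xi$ given by the geodesic.

In Lemma 10, only the move in type II needs restating. By symmetry, suppose that the geodesic of $z\iota$ crosses $\iota$ at a point $c\notin z\iota$. Let $q$ be the end of $\iota$ shared by the two corners. Let $p,p'$ be the ends of $z\iota$, with $p$ nearer to $c$. The position of $\iota$ is given by $q$ and $c$, subject to $\operatorname{dist}(q,c)<\ell$.

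Decrease $\operatorname{dist}(q,p)$ and increase $\operatorname{dist}(q,p')$ at equal rates, until $q$ approaches a point $q^*$ on the ray from $p$ through $c$. Since $c=\beta p-\beta'p'$ with $\beta,\beta'>0$, the distance from $q$ to $c$ decreases. Just before the end, move $c$ to $q^*$ and slide $\iota$ until $q$ passes $q^*$. This crosses a II/O face.

In the first stage the two values of $\lambda$ move in opposite directions, towards their values at that face. There they differ by $\ell$, and the larger belongs to the corner with odd $\mu$, by the proof of Lemma 9(c). So $\lambda_{\rm top}$ increases and $\lambda_{\rm bottom}$ decreases, and no wall is met.

The argument of §7 now applies. Off the walls, null branches and branches of negative degree are trivial. For a branch of degree $n\ge0$, the space $F(z)$ is obtained from a weakly contractible space by attaching one $n$-cell, so it is $S^n$. The limiting argument of §7 and Lemma 3 give the result for all $z$. ∎
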